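\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\hT}{\widehat T}
\newcommand{\hS}{\widehat S}
\newcommand{\lett}{\mathsf{let}}
\newcommand{\hole}{[\,\cdot\,]}
\newcommand{\eps}{\varepsilon}

\title{Enumeration and uniform generation of typable lambda-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic number of typable lambda-terms of size $n$, with no bound on the types,
in languages having a term of every type, such as an undefined value or a fixed point of the
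identity. The number is asymptotically $\gamma\kappa^nn^{-3/2}$. For Hindley--Milner types, for
System~F and for strongly normalizing terms this holds in the natural and in the binary size model.
For simple types it holds if the de Bruijn indices are bounded or have sufficiently large weights.
In the Hindley--Milner and simply typed cases we obtain a deterministic polynomial-time
approximation scheme for the counting sequence and an exactly uniform sampler which runs in
polynomial time with high probability. For System~F and for strong normalization the constant
$\kappa$ is uncomputable.
\end{abstract}

\section{Introduction}

Lambda-terms model functional programs, and a compiler for a typed language accepts only those
which have a type. To describe a typical program, or to test a compiler on random input, one
therefore wants to count typable terms and to draw them uniformly. The symbolic method does not
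apply directly. Whether two typable terms can be applied to each other depends on an unbounded
amount of information about them, and for some type systems it is undecidable.

We represent a variable by its de Bruijn index and let its size depend on this index. In the
\emph{natural} size \cite{BGLZ} abstractions and applications have size $1$ and the index $i\ge1$
has size $i$. In the \emph{binary} size \cite{GL15} these values are $2$ and $i+1$. We also cover
the \emph{unit} size of \cite{BGGJ}, where every node has size $1$, provided that the indices are
bounded as in \cite{BGGG}.

Our standing assumption is that some closed term $U$ has every type. In a programming language $U$
can be Haskell's \texttt{undefined}, or $Y(\lambda x.x)$ for a fixed point operator $Y$. In the
pure calculus $U$ can be a leaf $\bot$ without a pointer, that is, a free variable whose size does
not depend on its position. Let $t_n$ be the number of closed terms of size $n$ which are typable
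in the Hindley--Milner system, or typable in System~F, or strongly normalizing. We prove
\begin{equation}\label{main}
t_n=\gamma\,\kappa^n n^{-3/2}\left(1+O(1/n)\right)
\end{equation}
in the natural and binary sizes, and in many others. For simple types we prove \eqref{main} if the
indices are bounded, or if their sizes grow with a slope greater than twice the size of an
abstraction. For Hindley--Milner and simple types, the proof leads to polynomial-time approximate
counting and to exactly uniform generation in polynomial time with high probability. For System~F
and strong normalization, \eqref{main} holds although neither the sequence $t_n$ nor the number
$\kappa$ is computable. Our method does not cover closed terms of the pure calculus without $U$,
nor simple types in the natural and binary sizes with unbounded indices.

The paper is organized as follows. Section~\ref{notation} isolates the few closure properties of
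type systems that we use. In Section~\ref{gf} we decompose terms into blocks which are typed
independently, and derive a functional equation. Section~\ref{asymptotics} contains the main
estimate, an exponential bound for the size of a block, and the proof of \eqref{main}. The
algorithms and the nature of $\kappa$ are the subject of Section~\ref{algorithms}. The last
section lists what remains open.

Bodini, Gardy, Gittenberger and Jacquot \cite{BGGJ} counted the $BCI(p)$-terms and estimated the
number of all closed terms in the unit size. The $BCK(p)$-terms are treated by Bodini \cite{Bo}.
These classes are defined by conditions on the pointers; for $p=1$ the conditions imply
typability. David et al.\ \cite{David} showed that almost all terms are strongly normalizing when
variables have size zero. For weighted de Bruijn indices, \emph{untyped} closed terms satisfy a law
of the form \eqref{main}, by Bodini, Gittenberger and Go{\l}\k{e}biewski \cite{BGG}, whereas
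strongly normalizing and typable terms have density zero in the natural size \cite{BGLZ}.

Grygiel and Lescanne \cite{GL13,GL15} studied typable terms experimentally. The compiler tests of
Pa{\l}ka et al.\ \cite{Palka} use non-uniform random terms, and the uniform generators of
\cite{CDP,BGT} rely on search or rejection. Bendkowski, Grygiel and Tarau \cite{BGT} reach sizes
$120$ to $140$ for pure simply typed terms and describe effective uniform sampling as a fundamental
open problem. Asada, Kobayashi, Sin'ya and Tsukada \cite{AKST} obtain a regular tree grammar by
bounding the order and arity of all types as well as the number of variables. Except for
subclasses in which typability is automatic, we know of no earlier asymptotic equivalent or
polynomial-time uniform sampler with unbounded types.

Three ideas in our proofs come from elsewhere. The decomposition into irreducible pieces follows
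Kesten's treatment of self-avoiding bridges \cite{Kesten}. Lemma~\ref{moment} adapts the tree-graph
inequalities of Aizenman and Newman \cite{AN}. The uncomputability argument is modelled on the one
for Chaitin's halting probability \cite{Chaitin}.

\section{Notation and basic facts}\label{notation}

Terms are the plane trees generated by
\[
M::=i\mid \mathbf c\mid \lambda M\mid (M\,M)\mid \lett\;M\;M,
\]
where $i\ge1$ is an index and $\mathbf c$ ranges over a finite set of constants. The edge below a
$\lambda$ and the edge from a $\lett$ to its second child are called \emph{binding}. A leaf with
index $i$ is bound at the $i$-th binding edge above it. If there are only $h<i$ such edges, the
leaf is \emph{free} and has \emph{excess} $i-h$. Free leaves of equal excess are occurrences of the
same variable. We write $r(M)$ for the largest excess in $M$, and put $r(M)=0$ if $M$ is
\emph{closed}, i.e.\ has no free leaf. Constants do not count as free leaves.

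Every node $v$ has a positive integer size $|v|$ which depends only on its label, and $|M|$ is the
sum of these sizes. The size of the index $i$ is denoted by $s(i)$, and we assume
\[
\liminf_{i\to\infty}s(i)/i>0 .
\]
In a class using only the indices $1,\dots,k$ the remaining values of $s$ are irrelevant, and we
set $s(i)=i^2$ for $i>k$. This is how the unit size is included.

A \emph{context} $C$ is a term in which one leaf has been replaced by a hole $\hole$ of size zero.
We write $C[M]$ for the result of filling the hole, with no shifting of indices, and $CC'$ for the
context $C[C']$. The path from the root to the hole is the \emph{spine}, and the subterms hanging
from it are the \emph{side terms}. The \emph{length} $\ell(C)$ is the number of edges of the spine,
and the \emph{depth} $h(C)$ is the number of its binding edges. A context is in a unique way a
product of contexts of length one. We define $r(C)$ and closedness as for terms, so that
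\begin{equation}\label{excess}
r(C[M])=\max\{r(C),\,r(M)-h(C)\}.
\end{equation}

Fix a closed term $U$. Let $J$ be the context $(U\,\hole)$, and let $B$ be one of the contexts
$\lambda\hole$ and $\lett\;U\;\hole$. For a class $\cT$ of terms, open or closed, put
$\cC=\{C:\ C[U]\in\cT\}$ and let $t_n$ be the number of closed terms of size $n$ in $\cT$.

\begin{definition}
The class $\cT$ is \emph{admissible} if $U\in\cT$, $\gcd\{n-|U|:t_n>0\}=1$, and
\begin{itemize}
\item[(A1)] $C[M]\in\cT$ implies $M\in\cT$ and $C\in\cC$;
\item[(A2)] if $C\in\cC$ and $M\in\cT$ is closed, then $CJ[M]\in\cT$;
\item[(A3)] $M\in\cT$ implies $B[M]\in\cT$;
\end{itemize}
and if at least one of the following two conditions holds:
\begin{itemize}
\item[(P)] if $C\in\cC$ has depth $0$, then $CJ[M]\in\cT$ for all $M\in\cT$, closed or not;
\item[(S)] $\liminf s(i)/i>2|B|$.
\end{itemize}
\end{definition}

Condition (P) expresses polymorphism, and (S) says that the sizes of indices grow steeply.

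\begin{prop}\label{examples}
Let $U=\bot$ be a constant having every type. The following classes satisfy \textup{(A1)--(A3)},
and the last three satisfy \textup{(P)}:
\begin{itemize}
\item[(a)] the simply typable terms without $\lett$;
\item[(b)] the terms typable in the Hindley--Milner system \textup{\cite{DM}};
\item[(c)] the terms without $\lett$ which are typable in System~F;
\item[(d)] the strongly $\beta$-normalizing terms without $\lett$, where $\bot$ is the only
constant and has no reduction rule.
\end{itemize}
In \textup{(a)--(c)} there may be further constants with closed type schemes, and $U$ may be any
closed term having every type.
\end{prop}

\begin{proof}
Each class consists of the terms that have a type in some environment. For (d) this is the
classical theorem that the strongly normalizing terms are those typable with intersection types
without $\omega$ (see \cite{Krivine}). There we may give $\bot$ every type: a derivation uses only
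finitely many, and $\bot$ can be viewed as a variable whose type is their intersection.

A derivation for $C[M]$ contains at least one derivation for $M$, and each of these can be replaced
by a derivation of the same type for $U$. This gives (A1). If $M$ has a type $\sigma$ in the
environment at the hole, then $(U\,M)$ has every type there, because $U$ has all the types
$\sigma\to\sigma'$. A closed typable term is typable in every environment, so (A2) follows. In case
(a), condition (A3) is clear with $B=\lambda\hole$.

In cases (b)--(d), a typable term is typable in the environment which gives every type to each free
variable. (Use $\forall\alpha.\alpha$ in (b) and (c), and a sufficiently long intersection in (d).)
A variable of this type can be bound by $\lett\;U\;\hole$ in (b) and by $\lambda\hole$ in (c) and
(d), which proves (A3). If $h(C)=0$, the environments at the root and at the hole of $C$ coincide.
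So $C[U]$ and $M$ can be typed in the same environment, and (P) follows as (A2) did.
\end{proof}

These properties survive the restriction to indices at most $k$, if $U$ obeys it. The gcd condition
holds in the natural and unit sizes by comparing $U$ with $\lambda U$, and in the binary size by
comparing also $\lambda1$ with $\lambda\lambda2$. Thus (b)--(d) are admissible in the natural and
binary sizes. All four classes are admissible in the unit size with bounded indices, and in every
size satisfying (S) and the gcd condition.

From now on $\cT$ is admissible. Two observations will be used repeatedly.

\begin{fact}\label{closure}
By (A1), all factors of a context in $\cC$ belong to $\cC$, its side terms belong to $\cT$, and
replacing side terms by $U$ keeps it in $\cC$. If $C\in\cC$ and $r(C)\le m$, then $B^mC$ is a closed
context in $\cC$, by (A3) and \eqref{excess}.
\end{fact}

\begin{fact}\label{catalan}
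If $N_1,N_2\in\cT$ are closed, two applications of (A2) give $((U\,N_1)\,N_2)\in\cT$. So $t_n$
dominates the Catalan numbers along an arithmetic progression. On the other hand, the number of all
terms of size $n$ is $2^{O(n)}$: their generating function solves
$L=V(z)+z^{|\lambda|}L+(z^{|@|}+z^{|\lett|})L^2$, where $@$ stands for application and the
generating function $V$ of the leaves is analytic at $0$ with $V(0)=0$.
\end{fact}

\section{The generating functions of an admissible class}\label{gf}

Let $T(z)=\sum_n t_nz^n$ and $\hT(z)=\sum_{M\in\cT}z^{|M|}$. We denote by $\rho$ the radius of
convergence of $\hT$; by Fact~\ref{catalan}, $0<\rho<1$. It will turn out that $T$ has the same
radius.

A \emph{joint} is a subterm $(U\,N)$ with $N$ closed, and $N$ is its \emph{argument}. The
\emph{core} of a term $M$ consists of the nodes which lie in no argument of a joint. It contains
the root and all ancestors of its nodes. The \emph{skeleton} $K(M)$ is obtained by replacing every
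maximal argument of a joint by a placeholder $\square$ of size zero. Thus $|K(M)|$ is the total
size of the core. Let $p(K)$ be the number of placeholders in $K$, and note that $p(K)\le|K|$.

Let $\cK$ be the set of skeletons of closed terms of $\cT$, and put
\[
S(z,y)=\sum_{K\in\cK}z^{|K|}y^{p(K)}.
\]
Define $\hS(z,y)$ in the same way from the skeletons of all terms of $\cT$.

\begin{prop}\label{equation}
If $K$ is the skeleton of a term of $\cT$, then the terms of $\cT$ with skeleton $K$ are exactly
those obtained by filling the placeholders with closed terms of $\cT$. Consequently
\begin{equation}\label{feq}
T(z)=S(z,T(z)),\qquad \hT(z)=\hS(z,T(z)).
\end{equation}
\end{prop}

\begin{proof}
Fill the placeholders of $K$ with arbitrary closed terms, and consider the subterm at a node of
$K$ other than a placeholder. Whether it is closed does not depend on the filling. Neither does
whether it equals $U$, since a subterm containing a placeholder contains $U$ properly. Hence the
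joints rooted in $K$ do not depend on the filling, and the skeleton is always $K$.

If the resulting term is in $\cT$, so are the fillers, by (A1). Conversely, start from a term of
$\cT$ with skeleton $K$. We may replace any of its maximal joints by $U$, using (A1), and then by
$(U\,N)$ for any closed $N\in\cT$, using (A2).
\end{proof}

The series $S$ is not explicit. Our task is to show that it converges beyond the point
$(\rho,T(\rho))$. For a set $\cA$ of terms or contexts, call
$\|\cA\|=\sum_{A\in\cA}\rho^{|A|}$ its \emph{weight}. A context is \emph{solid} if it has no
factorization $C_1JC_2$ with $C_2$ closed.

\begin{lemma}\label{concat}
For all $m,h\ge0$ the following bounds hold.
\begin{itemize}
\item[(i)] The contexts $C\in\cC$ with $r(C)\le m$ and $h(C)=h$ have weight at most
$\rho^{-(m+1)|B|-|J|}$.
\item[(ii)] The solid contexts $C\in\cC$ with $r(C)\le m$ have weight at most $\rho^{-m|B|-|J|}$.
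\item[(iii)] Under \textup{(P)}, the contexts $C\in\cC$ of depth $0$ have weight at most
$\rho^{-|B|-|J|}$.
\end{itemize}
\end{lemma}

\begin{proof}
A term of size $n$ can be written as $C[U]$ in at most $n$ ways. Therefore
\begin{equation}\label{subcritical}
\sum_{C\in\cC}z^{|C|}<\infty\qquad(0<z<\rho).
\end{equation}
Let $\cA$ be a set of contexts such that all products $A_1\cdots A_q$ of its elements lie in $\cC$
and different sequences have different products. Then \eqref{subcritical} forces
$\sum_{A\in\cA}z^{|A|}<1$ for $z<\rho$, so $\|\cA\|\le1$.

We apply this to the contexts $B^mCJB$ for (i), $B^mCJ$ for (ii), and $CJB$ for (iii). To see that
the products lie in $\cC$, fill the hole with $U$ and work from the inside outwards, using (A3),
Fact~\ref{closure}, and (A2) or (P). In (i) and (iii) all factors have the same depth and end with
a binding edge, so the product determines them. In (ii) the contexts $B^mC$ are closed and solid.
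Hence the occurrences of $J$ which end the factors are precisely those followed by a closed
context, and again the product determines the factors.
\end{proof}

To pass from bounded excess to arbitrary contexts, put
\[
\eps_m=\rho^{-|U|}\,\|\{M\in\cT:\ r(M)>m\}\|.
\]

\begin{lemma}\label{prune}
If $\eps_m<\infty$, then for every nonnegative function $\phi$,
\[
\sum_{C\in\cC}\rho^{|C|}\phi(h(C),\ell(C))\le
\sum_{C\in\cC,\ r(C)\le m}\rho^{|C|}(1+\eps_m)^{\ell(C)}\phi(h(C),\ell(C)).
\]
\end{lemma}

\begin{proof}
Replace every side term $N$ with $r(N)>m$ by $U$. This preserves depth and length and produces a
context $C'\in\cC$ with $r(C')\le m$. At most $\ell(C')$ side terms of $C'$ are equal to $U$, and
each of them either was $U$ before or has replaced a term of excess greater than $m$. So the
preimages of $C'$ have weight at most $\rho^{|C'|}(1+\eps_m)^{\ell(C')}$.
\end{proof}

\section{The asymptotic number of typable terms}\label{asymptotics}

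Fix $b$ with $0<b<\liminf s(i)/i$, taking $b>2|B|$ if (S) holds. Put $\theta=\rho^b<1$. There is a
constant $c_0$ such that
\begin{equation}\label{theta}
\rho^{s(i)}\le c_0\theta^i\qquad(i\ge1).
\end{equation}
We first show that long spines without binding edges have small weight. Let $e_\ell$ be the weight
of the contexts in $\cC$ of depth $0$ and length $\ell$. The next lemma is the only place where (P)
or (S) is needed.

\begin{lemma}\label{flat}
We have $\hT(\rho)<\infty$, and $e_\ell<1$ for some $\ell\ge1$.
\end{lemma}

\begin{proof}
Assume (P). For every $M\in\cT$ we have $(U\,M)\in\cT$, so $(\hole\,M)$ is a context of depth $0$
in $\cC$. Lemma~\ref{concat}(iii) gives both $\hT(\rho)<\infty$ and $\sum_\ell e_\ell<\infty$.

Assume (S). The same argument for closed $M$, with Lemma~\ref{concat}(i), gives $T(\rho)<\infty$. A
term $M\in\cT$ with $r(M)=r\ge1$ has the form $C[i]$ with $C\in\cC$, $r(C)\le r$ and $i=r+h(C)$.
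By \eqref{theta} and Lemma~\ref{concat}(i), these terms have weight at most
\[
\sum_{h\ge0}c_0\theta^{r+h}\rho^{-(r+1)|B|-|J|}=O\left(\rho^{(b-|B|)r}\right).
\]
Since $b>2|B|$, it follows that $\hT(\rho)<\infty$ and $\eps_m=o(\rho^{m|B|})$. Suppose that
$e_\ell\ge1$ for all $\ell$. Apply Lemma~\ref{prune} with $\phi(0,\ell)=(1+\eps_m)^{-\ell}$ and
$\phi(h,\ell)=0$ for $h>0$, and then Lemma~\ref{concat}(i). We get
\[
\frac1{\eps_m}\le\sum_{\ell\ge0}e_\ell(1+\eps_m)^{-\ell}\le\rho^{-(m+1)|B|-|J|},
\]
with $1/0=\infty$. This is false for large $m$.
\end{proof}

Next we show that the weight of the contexts grows subexponentially with their depth, even though
we work at the singularity.

\begin{lemma}\label{depth}
For $0<u<1$ the sum $G(u)=\sum_{C\in\cC}\rho^{|C|}u^{h(C)}$ is finite.
\end{lemma}

\begin{proof}
By Fact~\ref{closure}, $e_{\ell+\ell'}\le e_\ell e_{\ell'}$, and $e_1<\infty$ because
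$\hT(\rho)<\infty$. Lemma~\ref{flat} then shows that $e_\ell$ decays exponentially. So
$D=\sum_\ell e_\ell x_0^\ell$ is finite for some $x_0>1$. The contexts in $\cC$ of length and depth
one have weight at most $W=1+\hT(\rho)$. Cutting the spine at its binding edges gives, for a
sufficiently small $u_0\in(0,1)$,
\[
H:=\sum_{C\in\cC}\rho^{|C|}u_0^{h(C)}x_0^{\ell(C)}\le\sum_{h\ge0}D^{h+1}(u_0x_0W)^h<\infty .
\]
Given $u<1$, choose $t\in(0,1)$ with $u<u_0^t$, and write $u=u_1^{1-t}u_0^t$ with $u_1<1$. As
$\eps_m\to0$, there is an $m$ with $1+\eps_m\le x_0^t$. Lemma~\ref{prune} and H\"older's inequality
yield
\[
G(u)\le\sum_{C\in\cC,\ r(C)\le m}\rho^{|C|}u^{h(C)}x_0^{t\ell(C)}
\le\Bigg(\sum_{C\in\cC,\ r(C)\le m}\rho^{|C|}u_1^{h(C)}\Bigg)^{1-t}H^t .
\]
The last sum is finite by Lemma~\ref{concat}(i).
\end{proof}

We want to cut a core into pieces. The difficulty is that the upper piece need not be solid, since
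a variable of the lower piece may be the only reason why some argument of $U$ is open. To measure
this, let $g(C)$ be the largest value of $h(C_2)$ over all factorizations $C=C_1JC_2$ with $C_2$
closed, and let $g(C)=0$ if $C$ is solid. Fix $\beta>0$ with $\theta e^\beta<1$.

\begin{lemma}\label{xi}
The following sums are finite:
\[
F=\sum_{M\in\cT}\rho^{|M|}e^{\beta r(M)},\qquad
\Xi=\sum_{C\in\cC}\rho^{|C|}e^{\beta(r(C)-g(C))}.
\]
\end{lemma}

\begin{proof}
Writing an open term as $C[i]$ with $i=r(M)+h(C)$, we obtain
\[
F\le T(\rho)+c_0G(\theta)\sum_{r\ge1}(\theta e^\beta)^r<\infty .
\]

Let $X(z)$ be the generating function of the solid contexts in $\cC$, and let $X_r(z)$ count those
with $r(C)=r$. If $r\ge1$, a leaf of excess $r$ lies in a side term attached to a binary node of
the spine. Removing this node and this leaf splits $C$ into three contexts of $\cC$: the part $C_1$
above the node, the context $C_2$ of the leaf within its side term, and the part $C_3$ of the spine
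below the node, with its side terms. The context $C_3$ is solid. There are at most four choices for
the label of the node and the side of the leaf. Together with $r$, $C_1$ and $C_2$ they determine
the index of the leaf, which is at least $r+h(C_1)+h(C_2)$. Hence
\begin{equation}\label{Xr}
X_r(z)\le4c_0G(\theta)^2\,\theta^rX(z)\qquad(r\ge1,\ 0<z\le\rho).
\end{equation}
Choose $m$ with $4c_0G(\theta)^2\sum_{r>m}\theta^r\le1/2$. By Lemma~\ref{concat}(ii),
\[
X(z)\le\rho^{-m|B|-|J|}+X(z)/2 .
\]
For $z<\rho$ the value $X(z)$ is finite by \eqref{subcritical}, so
$X(z)\le2\rho^{-m|B|-|J|}$. Letting $z\uparrow\rho$ gives $X(\rho)<\infty$. By \eqref{Xr}, the sum
$X^*=\sum_{r\ge0}e^{\beta r}X_r(\rho)$ is finite as well.

If $C$ is not solid, take the factorization $C=C_1JC_2$ with $C_2$ closed and $C_1$ shortest. Then
$C_1$ is solid, $r(C)=r(C_1)$ and $g(C)=h(C_2)$. Therefore
$\Xi\le X^*\big(1+G(e^{-\beta})\big)<\infty$.
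\end{proof}

We can now prove the main estimate.

\begin{lemma}\label{moment}
There is an $x>1$ such that $\sum_{M\in\cT}\rho^{|M|}x^{|K(M)|}<\infty$.
\end{lemma}

\begin{proof}
A \emph{marked term} is a pair $(M,A)$, where $M\in\cT$ and $A$ is a nonempty set of nodes of the
core of $M$. Give it the mass
\[
\rho^{|M|}e^{\beta r(M)}\prod_{v\in A}\left(x^{|v|}-1\right),
\]
and let $Y_n$ be the total mass of the marked terms with $|M|\le n$. Summing the product over all
subsets $A$ of the core, including the empty one, gives $x^{|K(M)|}$. So it suffices to bound $Y_n$
uniformly in $n$.

Let $v$ be the lowest common ancestor of the nodes in $A$, and write $M=C[N]$ with $N$ the subterm
rooted at $v$. The node $v$ lies in the core. Thus, whenever $C=C_1JC_2$ with $C_2$ closed, the
term $C_2[N]$ is open, which means $r(N)>h(C_2)$. It follows that $r(N)\ge g(C)$. Since also
$h(C)\ge g(C)$, formula \eqref{excess} gives
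\[
r(M)\le r(C)-g(C)+r(N).
\]
For fixed $(N,A)$, the sum over all possible $C$ therefore contributes at most a factor $\Xi$.

Consider the subterms rooted at the children of $v$. They belong to $\cT$ and have size at most
$n-1$. Their marked nodes lie in their own cores, because a joint of a subterm is a joint of $M$.
If $v$ is not a leaf, $r(N)$ is at most the sum of their excesses. If $v\notin A$, then $v$ is one
of the two kinds of binary nodes and both subterms are marked; this case has mass at most
$2Y_{n-1}^2$. If $v\in A$, it has at most two subterms, each marked or unmarked. We conclude that
\begin{equation}\label{treegraph}
Y_n\le\Xi\left(2Y_{n-1}^2+\eta(x)\,(1+F+Y_{n-1})^2\right),\qquad
\eta(x)=\sum_w\rho^{|w|}e^{\beta r_w}\left(x^{|w|}-1\right).
\end{equation}
Here $w$ ranges over all node labels, $r_w=i$ if $w$ is the index $i$, and $r_w=0$ otherwise.

Since $\rho^be^\beta<1$ and $s(i)\ge bi$ for large $i$, dominated convergence shows that
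$\eta(x)\to0$ as $x\downarrow1$. Put $y_0=1/(4\Xi)$ and choose $x>1$ with
$\Xi\,\eta(x)(1+F+y_0)^2\le y_0/2$. As $Y_0=0$, induction in \eqref{treegraph} gives $Y_n\le y_0$
for all $n$.
\end{proof}

\begin{theorem}\label{asympt}
Let $\cT$ be admissible, $\kappa=1/\rho$ and $\tau=T(\rho)$. The series $S$ and $\hS$ converge in a
neighbourhood of $(\rho,\tau)$, we have $S_y(\rho,\tau)=1$, and
\[
t_n=\gamma\,\kappa^nn^{-3/2}\left(1+O(1/n)\right),\qquad
\gamma=\sqrt{\frac{\rho\,S_z(\rho,\tau)}{2\pi\,S_{yy}(\rho,\tau)}}>0 .
\]
The number of all terms of size $n$ in $\cT$ is asymptotically $\hS_y(\rho,\tau)\,t_n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{equation}, the sum in Lemma~\ref{moment} equals $\hS(x\rho,\tau)$. Since
$p(K)\le|K|$, both $\hS$ and $S$ converge absolutely for $|z|\le\sqrt x\,\rho$ and
$|y|\le\sqrt x\,\tau$.

The radius of $T$ is at least $\rho$. If it were larger, then $\hT(z)=\hS(z,T(z))$ would be finite
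for some $z>\rho$, which is impossible. So the radius is $\rho$, and $T$ is singular there by
Pringsheim's theorem. This forces $S_y(\rho,\tau)=1$, as otherwise the implicit function theorem
would continue $T$ through $\rho$. Moreover $S(0,y)=0$, and $S$ is nonlinear in $y$ because
$((U\,\square)\,(U\,\square))\in\cK$ by Fact~\ref{catalan}.

We now use the smooth implicit-function schema \cite[Theorem~VII.3]{FS}. It concerns a series
$T=S(z,T)$, where $S$ has nonnegative coefficients, is nonlinear in $y$, satisfies $S(0,0)=0$ and
$S_y(0,0)\ne1$, and is analytic in a bidisc containing a positive solution $(\rho,\tau)$ of $S=y$,
$S_y=1$. If $T$ is aperiodic, the theorem states that $\rho$ is its only dominant singularity, that
\[
T(z)=\tau-2\sqrt\pi\,\gamma\sqrt{1-z/\rho}+O(1-z/\rho)
\]
in a $\Delta$-domain, and that $t_n$ has the asserted form. We have checked all hypotheses,
aperiodicity being the gcd condition. The last claim follows by inserting this expansion into
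$\hS(z,T(z))$ and applying singularity analysis.
\end{proof}

\begin{coroll}\label{types}
The skeleton of a uniformly random closed term of size $n$ in $\cT$ converges in total variation to
the law which gives $K\in\cK$ the probability $p(K)\rho^{|K|}\tau^{p(K)-1}$. For the classes
\textup{(a)} and \textup{(b)}, when admissible, the principal type converges in total variation,
and the proportion of terms having any prescribed type tends to a positive limit.
\end{coroll}

\begin{proof}
The terms with skeleton $K$ have generating function $z^{|K|}T(z)^{p(K)}$. Singularity analysis
gives the stated limit for each $K$, and these limits sum to $S_y(\rho,\tau)=1$. A typable joint
has every type, so the types of a closed term of $\cT$ depend only on its skeleton. The terms with
skeleton $(U\,\square)$ have every type, and their proportion tends to $\rho^{|J|}>0$.
\end{proof}

\section{Random generation and the growth constant}\label{algorithms}

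In this section the function $s$ is computable in polynomial time. The \emph{blocks} of a closed
term are its skeleton and, recursively, the blocks of the maximal arguments of its joints. By
Proposition~\ref{equation} and induction, a closed term belongs to $\cT$ if and only if all its
blocks belong to $\cK$.

\subsection{Counting and sampling in polynomial time}

\begin{lemma}\label{small}
Let $x$ be as in Lemma~\ref{moment}. Among the closed terms of size $n$ in $\cT$, the proportion
having a block of size greater than $R$ is $O(n^{3/2}x^{-R})$, uniformly in $n$ and $R$.
\end{lemma}

\begin{proof}
Such a term is $C[N]$, where $C\in\cC$ and $N\in\cT$ are closed and $|K(N)|>R$. The number of closed
contexts of size $j$ in $\cC$ is at most $(j+|U|)\,t_{j+|U|}=O(\rho^{-j})$. The possible terms $N$
have weight $O(x^{-R})$ by Lemma~\ref{moment}. Summing $O(\rho^{|N|-n})$ over $N$ gives
$O(\rho^{-n}x^{-R})$, and it remains to divide by $t_n$.
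\end{proof}

Hence almost every term is assembled from blocks of logarithmic size, and there are only
polynomially many such blocks. They can be listed even if type checking takes exponential time.

\begin{theorem}\label{sampler}
Let $\cT$ be admissible, and suppose that membership in $\cT$ of a closed term of size $n$ can be
decided in time $2^{O(n)}$.
\begin{itemize}
\item[(i)] Given $n$ and $\delta\in(0,1/2)$, a deterministic algorithm computes an integer between
$(1-\delta)t_n$ and $t_n$ in time $(n/\delta)^{O(1)}$.
\item[(ii)] Given $n$ with $t_n>0$, a randomized algorithm outputs an exactly uniform closed term
of size $n$ in $\cT$. For every $\delta\in(0,1/2)$ it stops within time $(n/\delta)^{O(1)}$ with
probability at least $1-\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
For $j\ge1$ put $R_j=a(j+\lceil\log_2n\rceil)$, and let $N_j$ be the number of closed terms of size
$n$ in $\cT$ whose blocks all have size at most $R_j$. Put $N_0=R_0=0$. By Lemma~\ref{small} we can
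fix the integer $a$, depending only on the class and the size notion, so that
\begin{equation}\label{Nj}
(1-2^{-j})\,t_n\le N_j\le t_n\qquad(n,j\ge1).
\end{equation}

Every $K\in\cK$ with $|K|\le R_j$ is the skeleton of a closed term of $\cT$ of size at most
$(1+|U|)R_j$: fill the placeholders with $U$. We can therefore list these skeletons by exhaustive
search in time $2^{O(R_j)}=(n2^j)^{O(1)}$. They form an unambiguous context-free specification of
the terms with all blocks of size at most $R_j$. The terms among these which have a block larger
than $R_{j-1}$ also have such a specification: either the root block is that large, or we
distinguish the first argument containing such a block. The recursive method \cite{FZV} now
computes $N_j$, and constructs the term of any given rank in the latter family, in time
$(n2^j)^{O(1)}$. Taking $j=\lceil\log_2(1/\delta)\rceil$ proves (i).

For (ii), let $Q$ be the least power of two with $Q\ge2N_1$, so that $t_n\le Q<4t_n$. In each round
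draw $q$ uniformly from $\{1,\dots,Q\}$, and do the following for $j=1,2,\dots$:
\begin{itemize}
\item if $q\le N_j$, output the term of rank $q-N_{j-1}$ among the closed terms of size $n$ in
$\cT$ whose largest block has size in $(R_{j-1},R_j]$, and stop;
\item if $q>N_j/(1-2^{-j})$, abandon the round and start a new one.
\end{itemize}
By \eqref{Nj} every round ends, and it produces an output exactly when $q\le t_n$. The resulting
map from $\{1,\dots,t_n\}$ to the terms is a bijection, so the output is uniform. A round succeeds
with probability greater than $1/4$. It goes beyond stage $j$ only if
$N_j<q\le N_j/(1-2^{-j})$, which has probability at most $2^{1-j}$. Thus, with probability at least
$1-\delta$, both the number of rounds and the highest stage reached are $O(\log(1/\delta))$.
\end{proof}

\begin{remark}
The hypothesis on membership holds for simple types, where typability is decidable in polynomial
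time. It also holds for Hindley--Milner types: expanding all $\lett$ definitions reduces the
question to the simple typability of a term of size $2^{O(n)}$ (see \cite{KTU}). In particular,
Theorem~\ref{sampler} applies to closed Hindley--Milner programs in the natural size, in any of the
languages of Proposition~\ref{examples}(b). By Corollary~\ref{types}, a uniform program of a
prescribed type and large size requires a bounded expected number of calls to the sampler.
\end{remark}

\subsection{The growth constant}

The function $S(\rho,\cdot)$ is convex, and its tangent at $\tau$ is the diagonal. Also $U\in\cK$,
so $S(\rho,0)>0$. Consequently, for every skeleton $K$ of a closed term, whether in $\cT$ or not,
\begin{equation}\label{above}
S(\rho,y)+\rho^{|K|}y^{p(K)}>y\qquad\text{for all }y\ge0 .
\end{equation}
This means that $\kappa$ is sensitive to every single block.

\begin{theorem}\label{constant}
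Let $\cT$ be admissible.
\begin{itemize}
\item[(i)] If $\cT'\supset\cT$ is admissible for the same $U$ and the same size, and contains a
closed term outside $\cT$, then its growth constant is strictly larger than $\kappa$.
\item[(ii)] If the set of closed terms of $\cT$ is recursively enumerable, then $\kappa$ is a
computable real number if and only if this set is decidable.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Mark the objects belonging to $\cT'$ by a prime. Some block of the additional term lies in
$\cK'\setminus\cK$. By \eqref{above}, the equation $y=S'(\rho,y)$ has no finite solution $y\ge0$.
So the generating function of the closed terms of $\cT'$ diverges at $\rho$. It converges at its
own radius $\rho'$, whence $\rho'<\rho$.

(ii) If the set is decidable, then $t_n$ is computable. Theorem~\ref{asympt} gives
$\log\kappa=n^{-1}\log t_n+O(n^{-1}\log n)$, so $\kappa$ is computable.

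Conversely, let $\kappa$ be computable. Enumerate $\cK$, starting with $U$ and
$((U\,\square)\,(U\,\square))$. Given the skeleton $K$ of an arbitrary closed term, let $P_j(z,y)$
be the generating polynomial of the set consisting of $K$ and the first $j$ skeletons enumerated.
We claim that $K\notin\cK$ if and only if there are $j\ge2$ and a rational $z\in(0,\rho)$ with
\begin{equation}\label{test}
P_j(z,y)>y\qquad\text{for all }y\ge0 .
\end{equation}
If $K\in\cK$, then $P_j(z,T(z))\le S(z,T(z))=T(z)$, so \eqref{test} fails. Suppose $K\notin\cK$.
There is a $y_1$ such that the quadratic term alone ensures \eqref{test} for $y>y_1$ and
$z\ge\rho/2$. By \eqref{above}, the increasing open sets $\{y:P_j(\rho,y)>y\}$ cover $[0,y_1]$, so
one of them does. For this $j$, continuity gives \eqref{test} for all $z$ slightly less than
$\rho$. This proves the claim.

Condition \eqref{test} is decidable by Sturm's theorem, and the rationals below $\rho$ can be
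enumerated. So the complement of $\cK$ among the skeletons of closed terms is recursively
enumerable, and $\cK$ is decidable. Testing all blocks of a closed term decides whether it lies in
$\cT$.
\end{proof}

\begin{coroll}
In the natural and in the binary size, with $\bot$ as the only constant, let $\kappa_F$,
$\kappa_{SN}$ and $\kappa_{\rm all}$ be the growth constants of the terms typable in System~F, of
the strongly normalizing terms, and of all terms without $\lett$. Then
\[
\kappa_F<\kappa_{SN}<\kappa_{\rm all}.
\]
The numbers $\kappa_F$ and $\kappa_{SN}$ are uncomputable, hence transcendental, and the
corresponding generating functions are not D-finite.
\end{coroll}

\begin{proof}
The class of all terms without $\lett$ is clearly admissible. Terms typable in System~F are
strongly normalizing, the converse is false \cite{GR}, and not every term is strongly normalizing.
This gives the inequalities. Both properties are recursively enumerable and undecidable
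\cite{Wells,Urz}, also for closed terms, since binding the free variables changes neither of them.
Finally, a D-finite series with rational coefficients has only algebraic singularities.
\end{proof}

\section{Conclusion and outlook}

Once a term of every type is available, typable terms are counted like a simple family of trees.
The type system determines the set of blocks, and with it the constants $\gamma$ and $\kappa$, but
it has no influence on the exponent $-3/2$. The exponential bound on blocks follows from closure
properties alone. This is why the same proof handles decidable and undecidable systems.

Two natural cases remain open. The first is that of simple types in the natural or binary size,
where neither (P) nor (S) holds. Only Lemma~\ref{flat} is missing there: all later arguments apply
as soon as its conclusion is known. The second is the pure closed calculus without $U$, which is
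the setting of the experiments in \cite{BGT}. Cutting a term then leaves a hole which may require a
function of many arguments, and no closed term of bounded size fills all such holes.

Finally, the degree of the polynomial in Theorem~\ref{sampler} depends on the decay rate in
Lemma~\ref{moment}, which we have not estimated numerically. A practical generator would probably
have to produce the large blocks on demand instead of listing them.

\end{document}
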